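# Derivation of the shear-lag model for a random network of elastic rods in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the effective elasticity tensor of a three-dimensional Poisson network of straight elastic rods with rigid junctions, as the mean number $N$ of junctions per rod tends to infinity. The tensor is asymptotic to the one given by Cox's shear-lag formula, in the whole range from inextensible rods to affine stretching. The stiffness of the foundation in this formula is $c_*\log^2N$, where $c_*$ is expressed through the rotational stiffness of a random tree of rods. In particular, the power law predicted for the bending regime has to be corrected by the square of a logarithm.

## 1 Introduction

Felt, bonded glass wool and the cytoskeleton consist of very many thin rods, joined where they touch. The mechanics of one joint is understood. Tambača and Velčić [13] derived from three-dimensional nonlinear elasticity that displacement and rotation are continuous at a junction and that contact forces and couples balance there; see [4] for the linear theory. Massive networks are among their motivations. In this paper we ask which elastic material such a network forms.

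We consider the standard random model. Straight fibres of length $\ell_f$, axial stiffness $\mu$ and bending stiffness $\kappa$ are placed independently and isotropically, with total length $\varrho$ per unit volume. They are joined at mean spacing $\ell_c\ll\ell_f$. There are three predictions for the shear modulus $G$:

1. if stretching is cheap, the deformation is affine and $G=\varrho\mu/15$ [3];
2. if the fibres are inextensible, $G$ is of order $\varrho\kappa\ell_f^2/\ell_c^4$ [1, 12];
3. in between, a fibre behaves like a bar on an elastic foundation, and the affine value is multiplied by the shear-lag factor $1-\tanh\beta/\beta$ for some $\beta$ [3].

Our main result (Theorem 7.1) is that both Lamé moduli are asymptotic to

$$
\frac{\varrho\mu}{15}\Big(1-\frac{\tanh\beta}{\beta}\Big),\qquad \beta^2=\frac{c_*}{4}\,\frac{\kappa}{\mu}\,\frac{\ell_f^2}{\ell_c^4}\,\log^2\frac{\ell_f}{\ell_c},
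$$

with $c_*\in(0,\infty)$ given by (5.1). The case $\mu=\infty$, which is the linearization of the bending–torsion model of [13], is included. So predictions 1 and 3 are asymptotically exact, while prediction 2 is off by an unbounded factor.

The logarithms come from rare places where three almost coplanar fibres nearly meet and a fourth is attached close by. Such a place converts a relative sliding of the fibres into a large rotation. These places, which we call cores, carry almost all of the bending energy. Every typical fibre nevertheless passes through many of them, and this is why a mean-field formula is exact.

We first prove a Korn inequality for the network (Lemma 3.1). In Proposition 4.1 we estimate the energy of all small clusters of junctions, and in Section 5 we compute the energy of the cores. Matching lower and upper bounds follow in Proposition 6.2.

Fibre networks have mostly been studied by simulation and scaling arguments; see [5, 16] for the planar case. The simulations in [11] led to the conclusion that the shear-lag model does not apply to random networks. Prediction 2 is supported by computations on three-dimensional lattices [1, 12], where the spacing of junctions is bounded below. An effective medium theory which ties a fibre to an affine substrate is developed in [2]. Three ideas used below come from the heuristic theory of Heussinger, Schaefer and Frey [6, 7]: fibres slide axially while their centres move affinely, the short segments that occur less than once per fibre can be relaxed, and the surroundings of a junction resemble a tree. We know of no earlier proof of the formula above and no earlier prediction of its logarithmic factor.

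## 2 Setting up the problem

We choose units in which $\ell_c=\kappa=1$. A *fibre* is a segment $i=\{x_i+se_i:|s|\le N/2\}$. The fibres form a Poisson process with intensity

$$
\mathbf m(di)=\lambda\,dx\,de,\qquad \lambda=\frac2{\pi Nh},
$$

where $de$ is the uniform probability on the sphere. Two fibres are *joined* if the common perpendicular of their lines has length at most $h$ and has its ends on the two fibres. This perpendicular is a *link*, and together with its ends it is a *junction*. Fibres interact only through links. The part of a fibre between consecutive junctions is an *edge* of the network.

A fibre joined to a given one is described by the positions $s,s'$ of the junction on the two fibres, the angle $\alpha$ between them, an azimuth $\psi$ and the signed link length $r$. In these coordinates

$$
\mathbf m=ds\cdot\frac2\pi\sin^2\alpha\,d\alpha\cdot\frac{d\psi}{2\pi}\cdot\frac{ds'}N\cdot\frac{dr}{2h}.\tag{2.1}
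$$

A *field* is a pair $(u,\omega)$ of displacement and infinitesimal rotation, continuous on the network and of class $H^1$ on every fibre and link. With $t$ the unit tangent and $\gamma=u'-\omega\times t$, its energy is

$$
\mathcal E=\int\mu\big((\gamma\cdot t)^2+a_1|\gamma\times t|^2\big)+\int\big(|\omega'\times t|^2+a_2(\omega'\cdot t)^2\big)=\mathcal E^s+\mathcal E^b .
$$

Here $a_1,a_2>0$ are fixed, the factor $\frac12$ is omitted, and $\mu=\infty$ means $\gamma=0$. Minimizers satisfy the four junction conditions of [13] at the ends of the links. We write $t_i=u\cdot e_i$ for the axial displacement of fibre $i$.

For a symmetric matrix $E$, the effective energy is defined by the usual cell formula

$$
A(E)=\inf\ \mathbb E\big[\text{energy of }(Ex+v,\omega)\text{ in }[0,1]^3\big].\tag{2.2}
$$

The infimum is over stationary random fields $(v,\omega)$ with finite second moments. We normalize $|E|=1$ and put

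$$
L=\log N,\qquad \Lambda=NL^2,\qquad \mathcal Q(E)=\int(e\cdot Ee)^2de=\frac{(\operatorname{tr}E)^2+2|E|^2}{15}.
$$

Until Section 7 we assume that $N\to\infty$ and that, for a fixed $C_0$,

$$
N^{-C_0}\le h\le C_0/(NL).\tag{2.3}
$$

The symbols $\lesssim$ and $\asymp$ hide constants independent of $N,h,\mu$. We write $\mathbb E^i$ for the expectation when the fibre $i$ is added to the process. For a rigid motion $g(x)=u+\omega\times x$, the number $\langle g,i\rangle=e_i\cdot g(x)$ does not depend on $x\in i$.

Means of sums over distinct fibres are computed by integration against $\mathbf m$ (the Mecke formula [8]). We also need the following results.

- **(P)** [8] For a function $X$ of the process, $\operatorname{Var}X\le\mathbb E\int(D_jX)^2\mathbf m(dj)$, where $D_jX$ is the change caused by adding $j$.
- **(C)** [15] Consider a sum of independent positive semidefinite $D\times D$ matrices of norm at most $b$, whose mean is at least $\sigma\,\mathrm{Id}$. The sum is at least $\frac\sigma2\mathrm{Id}$ outside an event of probability $De^{-\sigma/8b}$. By binomial approximation this also holds for Poisson sums.
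- **(T)** [14] Call two lattice cubes adjacent if they touch. The exterior boundary of a finite connected set of cubes is connected.

A *cluster* is a tree with at most five junctions as vertices. Its edges are parts of fibres of length at most $1$ with no other vertex of the tree inside. A cluster has at most six fibres. It is *acyclic* if it has one more fibre than it has junctions, and *cyclic* otherwise.

For an isometry invariant function $F\ge0$ of clusters, let $I[F]$ be the mean of $\sum_WF(W)$ per unit length of fibre. Then $\mathbb E^i\sum_{W\ni i}F(W)\le6N\,I[F]$. By (2.1), on acyclic clusters of a given shape $I$ is dominated by a product measure. Its factors are Lebesgue measure for each edge length, $\sin^2\alpha\,d\alpha$ for each junction angle, and uniform measure for the dihedral angle $\delta$ between the junction planes at the two ends of each edge.

For a set $H$ of fibres let $\theta(H)$ be the smallest sine of an angle between two of them, with $\theta=1$ if $|H|<2$. Put $\varpi(H)=\max\{1,N^{-0.9}/\theta(H)\}$.

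**Lemma 2.1.** *Add a fixed set $H$ of at most six fibres to the process.*

*(a) For distinct $i,j\in H$, consider sequences $i,k_1,\dots,k_m,j$ of successively joined distinct fibres, with $k_l\notin H$ and all junctions in a set of bounded diameter. Their mean number is $\lesssim h\log(1/h)/\theta(H)$ for $m=1$, and $\lesssim h/\theta(H)$ for $2\le m\le4$. Both bounds are $\lesssim1/(N\theta(H))$.*

*(b) The mean number of clusters containing a junction of two fibres of $H$ is $\lesssim1$. The mean number containing two fibres of $H$ but no such junction is $\lesssim1/(N\theta(H))$.*

*(c) The sum of $\varpi(W\setminus H)-1$ over clusters $W$ meeting $H$ has mean $\lesssim N^{-0.8}$. If $|H|=1$, the same holds for $\varpi(W)-1$.*

**Proof.** (a) Let $D(x)$ be $h$ plus the distance from $x$ to the line of $j$. A fibre attached at $x$ can be joined to $j$ only if it makes an angle $O(h/D(x))$ with the plane through $x$ and that line. This has probability $\lesssim h/D(x)$. Along $i$ we have $D\ge h+\theta(H)|s-s_0|$ for some $s_0$, and only $D\lesssim1$ matters. Integration in $s$ gives the case $m=1$. Each further fibre convolves the bound with $|x|^{-2}\mathbf 1_{|x|\lesssim1}$. This turns $h/D$ into $O(hD^{-1/2})$ and preserves the latter bound, whose integral is $\lesssim h/\theta(H)$.

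(b) Once the location of a cluster is fixed up to a bounded distance, each new fibre contributes a bounded factor by (2.1). A cluster of the second kind contains a sequence as in (a).

(c) There are $O(N)$ locations, and the directions of the new fibres have bounded density. For such directions the mean of $\theta^{-1}\mathbf 1_{\theta<t}$ is $\lesssim t$. Take $t=N^{-0.9}$. ∎

## 3 Korn's inequality

Let $Q_z=N(z+[0,1)^3)$ for $z\in\mathbb Z^3$, and let $Q_z^+$ be the union of $Q_z$ and the adjacent cubes. Put $n=\lambda N^3$ and $\|g\|_z=\sup_{Q_z}|g|$. Let $\mathcal E_z$ be the energy within distance $10N$ of $Q_z$.

**Lemma 3.1.** *Let $0<\vartheta<1$ and $\mu\ge N^2$. There is a stationary, finitely dependent family of events "$Q_z$ is good", of probability at least $1-e^{-N^c}$ with $c>0$, with the following properties. If $Q_z$ is good, then $Q_z^+$ contains $O(n)$ centres, $\sum_{x_i\in Q_z}\langle g,i\rangle^2\gtrsim n\|g\|_z^2$ for all rigid $g$, and every field satisfies*

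$$
\min_{g\ \mathrm{rigid}}\sum_{x_i\in Q_z^+}\big(t_i(N/2)-\langle g,i\rangle\big)^2\lesssim N^{\vartheta-1}\mathcal E_z .\tag{3.1}
$$

**Proof.** The first two properties follow from Poisson concentration and (C). Let $U$ be the cube of side $5N$ concentric with $Q_z$. Divide it into cubes $b$ of side $D\asymp N^{\vartheta/4}$, and let $b^*$ be $b$ enlarged $300$ times. Below we exclude polynomially many events, each of probability at most $N^Ce^{-cD}$.

STEP 1 (small cubes). Give the fibres three colours, independently and uniformly. We may assume that $\asymp D^2/h$ fibres of each colour meet $b$, with nearly their expected distribution of directions. Using an $h$-net of lines, we may also assume that every line passes within distance $h$ of $O(D)$ fibres in $b^*$.

Condition on two colours, and let $J$ be the set of their fibres which meet $b$. For a fibre $j$ of the third colour, let $J_j\subset J$ consist of the fibres joined to $j$ in $b^*$. For $G\in\mathbb R^J$ put

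$$
q_j(G)=\min_{c\in\mathbb R}\sum_{i\in J_j}(G_i-c)^2\gtrsim D^{-1}\sum_{i,i'\in J_j}(G_i-G_{i'})^2 .
$$

This form has norm at most $1$.

Call $i,i'\in J$ transversal if the sine of their angle is at least $\frac12$. In that case take points on $i$ and $i'$ at distances between $50D$ and $100D$ from $b$. The line through them makes angles bounded below with both fibres. In terms of the two positions and the two link lengths, the measure of such lines has density $\asymp D^{-2}$. Hence the fibres joined to both $i$ and $i'$ in $b^*$ have measure $\gtrsim\lambda Nh^2\asymp h$.

Any two members of $J$ are both transversal to a fixed fraction of $J$. The mean of $\sum_jq_j$ is therefore $\gtrsim D\sum_J(G_i-\bar G)^2$, where $\bar G$ is the average. By (C), we may assume the same bound for $\sum_jq_j$ itself.

At a point $x_0$ of the network, a field defines the rigid motion $u(x_0)+\omega(x_0)\times(x-x_0)$. Along a path of length $O(D)$ in $b^*$, the square of its change on $b$ is at most $CD^3$ times the energy of the path. Apply the bound just proved to the components of these motions, taken at one point of $i\cap b$ for each $i$. Do this for all three pairs of colours. Since the pairs overlap, we obtain one rigid motion $g_b$ with

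$$
\sum_i\int_{i\cap b}|u-g_b|^2\lesssim D^4\mathcal E(b^*).\tag{3.2}
$$

STEP 2 (the large cube). For functions $V$ on $U$ which are rigid on each $b$, put

$$
q_i'(V)=\min_{c}\int_{i\cap U}(e_i\cdot V-c)^2\lesssim D^{-2}\|V\|_{L^2(U)}^2 .
$$

If $V$ is orthogonal to the rigid motions, then

$$
\mathbb E\sum_iq_i'(V)\gtrsim\frac{\lambda}{N^4}\iint_{|x-x'|<N/2}\big((V(x)-V(x'))\cdot(x-x')\big)^2\gtrsim\lambda N\|V\|^2_{L^2(U)} .
$$

The last step is the nonlocal Korn inequality of peridynamics, cf. [9]. To see it, work in a small cube centred at $0$, multiply $(V(x)-V(x'))\cdot(x-x')$ by $x'$ and integrate in $x'$. This controls the distance of $V$ from an affine map. The same expression then controls the symmetric gradient of that map, and overlapping cubes give the inequality on $U$.

Since $\lambda N\asymp1/h$, (C) lets us assume the same lower bound for $\sum_iq_i'$. Take $V=g_b$ on $b$. By (3.2) and $\mu\ge N^2$ we have $\sum_iq'_i(V)\lesssim D^4\mathcal E_z$. Thus, for some rigid $g$,

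$$
\sum_i\int_{i\cap U}|V-g|^2\lesssim\lambda N\|V-g\|_{L^2(U)}^2\lesssim D^4\mathcal E_z .
$$

Together with (3.2) and the trace inequality on each fibre, this gives (3.1). ∎

## 4 Clusters of junctions

A *state* of a junction $p$ is a rigid motion $g_p$. We denote its rotation by $\omega_p$, and the maximum of $|g_p|$ on the link by $|u_p|$. Let a segment $e$ of length $\varepsilon$ and direction $t$ connect $p$ to $q$. Consider unsheared fields on $e$ whose rotation and transverse displacement at the ends are given by $g_p,g_q$. Their least bending energy is a quadratic form

$$
\mathcal B_e\asymp\varepsilon^{-1}|\omega_p-\omega_q|^2+\varepsilon^{-3}|t\times(g_p-g_q)(x)|^2,\qquad x\in e.\tag{4.1}
$$

The axial displacement does not enter. Consequently, states and axial displacements with $\langle g_p,i\rangle=t_i(p)$ at all junctions define a field with unstrained links and with energy

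$$
\sum_i\mu\int|t_i'|^2+\sum_e\mathcal B_e.\tag{4.2}
$$

Let $P$ be a finite set of junctions and $0<\rho\le1$. Consider data $\xi_{p,i}$, for $p\in P$ and $i$ through $p$, which are bounded by $1$ and are $1/N$-Lipschitz along each fibre. Let $K(P,\rho)$ be the least number such that all such data admit states with $\langle g_p,i\rangle=\xi_{p,i}$ and

$$
\sum_e\mathcal B_e+\sum_{p\in P}\big(\rho^{-3}|u_p|^2+\rho^{-1}|\omega_p|^2\big)\le K(P,\rho).\tag{4.3}
$$

The first sum runs over the segments shorter than $\rho$ between consecutive members of $P$ on a fibre. Note that $K(P,\rho)\ge\rho^{-3}$.

For a cluster with at most four junctions put $K(W)=K(W,1)$. For five junctions, delete the longest edge, of length $\rho$, and let $K(W)$ be the sum of $K(P,\rho)$ over the two parts.

These numbers control the whole network in the following way. For a junction $p$, let $\rho(p)$ be the least $\ell$ such that its component in the graph of edges of length at most $\ell$ has five or more junctions. If this exceeds $1$, put $\rho(p)=1$. The *piece* $P$ of $p$ is its component in the graph of edges shorter than $\rho(p)$.

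The pieces partition the junctions, and each has at most four of them. The function $\rho$ has a constant value $\rho_P$ on $P$, and we write $K(P)=K(P,\rho_P)$. Edge lengths are almost surely distinct. Hence $P$ is either a cluster with $\rho_P=1$, or one of the two parts of a cluster with five junctions. We call this cluster a *witness* of $P$.

A *triple* is an acyclic cluster $p_1qp_2$ with edge lengths $\varepsilon_1\le\varepsilon_2$. Let $e_1$ and $d$ be the directions of the edges from $q$ to $p_1$ and to $p_2$, and let $\nu$ be the unit normal to the junction plane at $q$. Fibre 1 carries the first edge. Fibres 2 and 3 cross it at $p_1$ and $q$, and fibre 4 crosses the second edge at $p_2$. With suitable orientations, and with $|\delta_1|<\pi/2$,

$$
\begin{aligned}
e_2&=\cos\alpha\,e_1+\sin\alpha\,(\cos\delta_1\,\nu\times e_1+\sin\delta_1\,\nu),\\
e_3&=\cos\alpha'\,e_1+\sin\alpha'\,\nu\times e_1,\\
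e_4&=\cos\alpha''\,d+\sin\alpha''\,(\cos\delta_2\,\nu\times d+\sin\delta_2\,\nu).
\end{aligned}\tag{4.4}
$$

Put $y=\varepsilon_2\sin\delta_1/\varepsilon_1$. The angles are *$\tau$-generic* if $|\sin\delta_2|\ge\tau$ and, after $\delta_1$ is replaced by $0$, all $|e_j\times e_l|\ge\tau$ for $j\ne l$. The triple is *$\tau$-critical* if in addition

$$
N^{-1/2+\tau}\le\varepsilon_1\le N^{-\tau}\varepsilon_2,\qquad\varepsilon_2\le N^{-\tau},\qquad\tau\le|y|\le1/\tau.\tag{4.5}
$$

**Proposition 4.1.** *Let $\eta>0$. For all small $\tau>0$ and all sufficiently large $N$ there is $Y\ge0$ with $I[Y]\le\eta L^2$ such that every cluster satisfies*

$$
K(W)\wedge\Lambda\le Y(W)+C_{\eta,\tau}\sum_{T\subset W\ \tau\text{-critical}}\varepsilon_1(T)^{-2}.\tag{4.6}
$$

*If $W$ is a witness of $P$, the bound holds for $K(P)\wedge\Lambda$ with the sum restricted to $T\subset P$. Moreover,*

$$
I[K\wedge\Lambda]\lesssim L^2,\qquad I[\mathbf 1_{K>\Lambda}]=o(1/N).\tag{4.7}
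$$

**Proof.** In Steps 1–4 we treat acyclic clusters with the links contracted to points, and we drop the Lipschitz condition on the data. Call the resulting constant $K_0$. Integrals refer to the product measure described in Section 2.

STEP 1 (one or two junctions). Let $B$ be the largest value of $1/\sin\alpha$ over the junctions. Then $B^2(1+\log B)$ is integrable. The data determine the component of each $u_p$ in the junction plane, and this component is $O(B)$. The normal component is free.

By linearity it is enough to take zero data, insert a unit transverse slip in one edge, and multiply the cost by $B^2$. If the edge ends in a leaf of the tree, the component of the slip normal to the plane of that leaf is absorbed at bounded cost. One scalar condition remains.

For one junction $K_0\lesssim B^2$. For two junctions, a normal translation $z$ and a rotation $\chi$ about the normal leave the edge unstrained if $z\sin\delta+\varepsilon\chi\cos\delta$ equals the slip. Hence

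$$
K_0\lesssim B^2/(\sin^2\delta+\varepsilon^2),\qquad\int K_0\wedge\Lambda\lesssim L.\tag{4.8}
$$

STEP 2 (three junctions). Give $q$ the displacement $z\nu$, and give all three junctions the rotation $\chi\nu+\sigma\,d\times\nu$. Write $s_j=\sin\delta_j$, $c_j=\cos\delta_j$, $\varkappa=e_1\cdot d$ and $\Delta=\varepsilon_2-\varkappa\varepsilon_1$. Edge $j$ is unstrained if $\mathbf a_j\cdot(z,\chi,\sigma)$ equals its slip, where

$$
\mathbf a_1=(s_1,\ \varepsilon_1c_1,\ \varkappa\varepsilon_1s_1),\qquad\mathbf a_2=(s_2,\ \varepsilon_2c_2,\ \varepsilon_2s_2).
$$

A unit slip in edge $j$ can thus be absorbed without strain, at cost $\lesssim R_j:=|\mathbf a_{3-j}|^2/|\mathbf a_1\times\mathbf a_2|^2$.

Alternatively, we can give $p_2$ the zero state and let the second edge bend. Up to constants, this costs $(\varepsilon_2^3s_1^2+\varepsilon_2\varepsilon_1^2c_1^2)^{-1}$ for $j=1$ and $\varepsilon_2^{-3}$ for $j=2$. Let $K_j$ be the minimum of this number and $R_j$. Then $K_0\lesssim B^2(1+K_1+K_2)$.

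For a nonnegative quadratic form $q$ in $(\sin\delta,\cos\delta)$, the average of $q^{-1}\wedge\Lambda$ over $\delta$ is at most

$$
2\det(q+\Lambda^{-1})^{-1/2}\le2(\det q+\operatorname{tr}q/\Lambda)^{-1/2}.\tag{4.9}
$$

As a form in $(s_j,c_j)$, $1/R_j$ has determinant $(\varepsilon_j\Delta s_{3-j})^2/|\mathbf a_{3-j}|^2$. For $j=1$ its trace is $\gtrsim s_2^2\Delta^2+c_2^2\varepsilon_2^2\gtrsim\Delta^2$. Put

$$
\Phi_1=\frac1{\Delta(\varepsilon_1+\Lambda^{-1/2})},\qquad\Phi_2=\frac1{\Delta\varepsilon_2}.
$$

By (4.9), the average of $R_j\wedge\Lambda$ over $\delta_j$ is $\lesssim\Phi_j(1+\varepsilon_2/|s_{3-j}|)$. For the alternative cost it is $\lesssim\Phi_j/\varepsilon_2$. Therefore

$$
\int R_j\wedge\Lambda\,d\delta_j\lesssim\Phi_j|s_{3-j}|^{-1},\qquad\int K_j\wedge\Lambda\,d\delta_j\lesssim\Phi_j|s_{3-j}|^{-1/2}.\tag{4.10}
$$

The range $\varepsilon_2<\Lambda^{-1/2}$ has measure $O(1/\Lambda)$ and can be ignored. Since $1-\varkappa\gtrsim B^{-2}$, we have $\int_0^{\varepsilon_2}d\varepsilon_1/\Delta\lesssim1+\log B$. So $\Phi_2$, and $\Phi_1$ on $\varepsilon_1>\varepsilon_2/2$, contribute $O(L)$. On the remaining range $\Phi_1\asymp1/(\varepsilon_2(\varepsilon_1+\Lambda^{-1/2}))$. This gives $\int K_0\wedge\Lambda\lesssim L^2$, and the lengths violating (4.5) contribute $O(\tau L^2)+o(L^2)$.

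By (4.10), the angles which are not $\tau_0$-generic contribute an arbitrarily small multiple of $L^2$ if $\tau_0$ is small. For $\tau_0$-generic angles and lengths as in (4.5), two components of $\mathbf a_1\times\mathbf a_2$ are $\varepsilon_1(yc_2-s_2c_1)$ and $-s_1s_2\Delta$. Hence

$$
R_1+R_2\le C_{\tau_0}\,\varepsilon_1^{-2}(1+y^2)^{-1}.
$$

It follows that $|y|\notin[\tau,1/\tau]$ contributes at most $C_{\tau_0}\tau L^2+o(L^2)$. In conclusion, the triples which are not $\tau$-critical contribute an arbitrarily small multiple of $L^2$ when $\tau$ is small. On the critical ones $K_0\le C_\tau\varepsilon_1^{-2}$.

STEP 3 (four junctions). We claim that the clusters whose edges are all shorter than $r$ contribute

$$
\lesssim L+r^{1/8}L^2.\tag{4.11}
$$

Let the longest edge have length in $(\ell/2,\ell]$ with $\ell$ dyadic. We may assume $\ell\ge\Lambda^{-1/3}$. Rescale lengths by $1/\ell$. The measure produces a factor $\ell^3$, the terms $\mathcal B_e$ a factor $\ell^{-3}$, and the other terms of (4.3) a factor at most $\ell^{-2}$. So in the rescaled problem the cost of an unstrained solution is multiplied by $\ell$. It suffices to bound the truncated integral of the rescaled cost by $C(1+\ell^{1/8}L^2)$. A slip in the longest edge costs $O(1)$.

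Suppose first that the longest edge ends in a leaf $p_3$, and consider a slip in edge $j$ of the remaining triple. The zero state at $p_3$ gives the cost $O(K_j)$.

For a second solution, choose a rigid motion $g_0$ of norm $1$ which has zero axial component on the four fibres of the triple and no twist about the fibre carrying $p_3$. These are five linear conditions, and they depend only on the triple. Let $b$ be the unit normal to the longest edge in the junction plane of $p_3$, and put $X=|b\cdot g_0(p_3)|$. Along that fibre $g_0$ is a transverse affine function of norm $\asymp1$. The position of $p_3$ and the azimuth of $b$ are uniform. Given the triple, the event $X<t$ therefore has measure $\lesssim t^{1/2}$.

Adding a multiple of $g_0$ to the solution that realizes $R_j$ makes all three edges unstrained, at cost $O(\ell R_j/X^2)$. Use this solution if both $X$ and $|s_{3-j}|$ exceed $\ell^{1/4}$, and the first one otherwise. By (4.10) the resulting bound is $\ell^{1/8}\Phi_j$, as required.

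Otherwise the cluster is a path $p_1qp_2p_3$ whose middle edge is the longest. By symmetry we consider a slip in $qp_1$. Choose a unit vector $(z,\chi,\sigma)$ for which the rigid motion of Step 2 has zero axial components also at $p_2$ and $p_3$. These are two conditions, independent of $\delta_1$. Put $\tilde z=z+\varkappa\varepsilon_1\sigma$. The condition at $p_2$ reads

$$
s_2\Delta\sigma=-s_2\tilde z-c_2\varepsilon_2\chi,
$$

so $|\tilde z|+|\chi|\gtrsim|s_2|\Delta$. Using either a multiple of this motion or zero states at $p_2,p_3$, we get the cost

$$
\lesssim\big(s_1^2+\varepsilon_1^2c_1^2+\ell^{-1}(s_1\tilde z+\varepsilon_1c_1\chi)^2\big)^{-1}.
$$

By (4.9) its average is $\lesssim\varepsilon_1^{-1}\ell^{1/4}(|s_2|\Delta)^{-1/2}$. The integral over $\varepsilon_1>1/\Lambda$ is $O(\ell^{1/4}L)$, and smaller $\varepsilon_1$ contribute $O(1)$. This proves (4.11).

STEP 4 (five junctions). Rescale by the length $\rho$ of the longest edge. The cost produces $\rho^{-3}$ and the measure produces $\rho^3d\rho$. By Steps 1–3, the range $\rho<r$ contributes $O(rL^2)$.

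For $\rho\ge r$ we have $K_0(P,\rho)\le r^{-3}K_0(P,1)$. A part with four junctions is either covered by (4.11), with $r'$ in place of $r$, or can be cut along an edge longer than $r'$ at the price of a factor $Cr'^{-3}$. Choose $r$, then $r'$, then $\tau$. This gives (4.6) for $K_0$, separately for each part.

STEP 5 (links). Clusters with some $\sin\alpha<N^{-0.4}$ have intensity $O(N^{-1.2})$, and we include them in $Y$. For the other acyclic clusters we show that $K_0\le\Lambda$ implies $K\lesssim K_0$.

Take the optimal states of the contracted cluster, which depend linearly on the data. Across a link $\zeta$ from $i$ to $j$ the displacement must change by $\omega_p\times\zeta$. This vector equals $b_je_j-b_ie_i$ with $|b_i|+|b_j|\lesssim h\Lambda^{1/2}N^{0.4}=o(1)$. Give the two ends of the link the displacements $u_p+b_ie_i$ and $u_p+b_je_j$. The forms $\mathcal B_e$ are unchanged. The data are changed by a linear map $\mathrm{Id}+o(1)$, which we invert.

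STEP 6 (cycles). We show that cyclic clusters contribute $o(L^2)$. Fix one junction of a cycle of fibres and apply Lemma 2.1(a), (b). Clusters with a triangle have intensity $O(1/N)$. Those with a longer cycle have intensity $O(h)=o(1/N)$. If there is no longer cycle, then there is exactly one triangle, and each further junction brings a new fibre.

Fix $r>0$. After discarding intensity $O(r/N)$ we may assume the following:

- all junction angles have sine at least $r$;
- each further junction is at distance at least $r$ from the other junctions of $W$ on its fibres;
- the length and dihedral angle of each side of the triangle satisfy $\varepsilon\ge r/N$ and $\varepsilon+|\sin\delta|\ge rN^{-1/2}$.

By the computation leading to (4.8), a rigid motion of size $O_r(N^{1/2})$ takes any three bounded axial values on the fibres of the triangle. The links change this linear system only by $O(h)$. The sides of the triangle are comparable, so the variation of the data along them is absorbed by translations at cost $O_r(\varepsilon^{-1}N^{-2})$. Give the further junctions bounded translations. Then $K(W)=O_r(N)$. The total contribution is thus $O_r(1)+O(rL^2)+o(L^2)$, and $r$ is arbitrary.

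This proves (4.6). On critical triples $\delta_1$ ranges over a set of length $O(\varepsilon_1/\varepsilon_2)$. With Lemma 2.1(b) this gives the first bound in (4.7). Since $\varepsilon_1^{-2}\le N^{1-2\tau}$, the inequality $K>\Lambda$ forces $Y\ge\Lambda/2$. Its intensity is then at most $2\eta/N$, which gives the second bound. ∎

## 5 The energy of a core

We first describe the surroundings of a critical triple in the limit. Take $\delta_1=0$ in (4.4). Let $\alpha,\alpha',\alpha''$ have density $\frac2\pi\sin^2$ on $(0,\pi)$, let $\delta_2$ be uniform, and let $d$ be uniform in $\{-e_1,e_3,-e_3\}$, all choices being independent. The vector

$$
f=\Big(\cot\alpha'-\cot\alpha,\ \frac1{\sin\alpha},\ -\frac1{\sin\alpha'}\Big)
$$

satisfies $f_1e_1+f_2e_2+f_3e_3=0$.

Eight independent *arms* leave the origin in the directions $\pm e_1,\dots,\pm e_4$. An arm begins with an edge whose length is exponential with mean $1$. At its end it is crossed by a line with direction distributed as in (2.1). Three independent arms continue from there, one straight on and two along the new line. We regard the result as an abstract tree of rods.

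Consider fields on the first $R$ generations with $\gamma=0$, zero axial displacements, and rotation $\omega$ at the origin. Let $\omega\cdot S_R^-\omega$ be their least bending energy. Let $\omega\cdot S_R^+\omega$ be the least energy when the tips are clamped as well.

**Lemma 5.1.** *Almost surely $S_R^-$ increases and $S_R^+$ decreases to the same positive definite matrix $S$.*

**Proof.** Monotonicity and $S_R^-\le S_R^+$ are clear. Cut the arms into blocks of five generations. The blocks are independent and identically distributed up to rotation, and each has $3^5$ daughters.

Almost surely no rigid motion $g\ne0$ has zero axial component on all lines of a block. Indeed, the corresponding Gram determinant is analytic in the parameters. It is nonzero if the root line is crossed by four lines pointing alternately in two orthogonal normal directions, one of which carries a line skew to the root line.

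It follows that $S_5^->0$. It also follows that a field on a block can be replaced by one which has the same root state and vanishes beyond the first edge, while the energy grows by at most a finite random factor. Choose $M$ so that this factor exceeds $M$ with probability less than $3^{-5}$. The blocks where it exceeds $M$ then form subcritical branching processes.

A subsequence of the minimizers for $S_R^-$ converges to a field on the infinite tree with energy at most $\lim\omega\cdot S_R^-\omega$. On every ray, cut this field off at the first block beyond generation $l$ whose factor is at most $M$. The new field has finite support. The added energy is at most $M$ times the energy beyond generation $l$, which tends to $0$. ∎

We define

$$
c_*=\frac34\,\mathbb E\Big[|f|^2\Big(\frac{\det S}{d\cdot Sd}\Big)^{1/2}\Big].\tag{5.1}
$$

This number is positive and depends only on $a_2$. Its finiteness is shown in Section 7.

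Let $\Theta$ denote the first $2R+1$ generations of the limit tree, including the lines crossing at the tips. Fix $\tau$, $R$ and a compact, isometry invariant set $\mathcal K$ of such configurations. We require that on $\mathcal K$ all lengths are positive, no two lines are parallel, $\sin\delta_2\ne0$, and

$$
0<S_R^-\le S_R^+\le(1+\tau)S_R^- .
$$

By Lemma 5.1, $R$ and $\mathcal K$ can be chosen to make $\mathbb P(\Theta\notin\mathcal K)$ arbitrarily small. Constants may now depend on $\tau,R,\mathcal K$.

A *core* is a $\tau$-critical triple $T$ with two further properties. First, its edges are edges of the network. Second, the $2R+1$ generations of edges issuing from it form a tree on distinct fibres, which becomes an element of $\mathcal K$ when $\varepsilon_1,\varepsilon_2,\delta_1$ and the link lengths are set to zero.

The *neighbourhood* of $T$ consists of $T$ and the first $R$ generations, with their interior links. Neighbourhoods of different cores are disjoint for large $N$, since the edges in $\mathcal K$ are bounded below. We write $T\ni i$ if the neighbourhood has an edge on $i$. We put $f_i=0$ for fibres other than $1,2,3$, and adapt the signs of axial quantities to the orientations of the fibres. The weight of $T$ is

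$$
w_T=\frac1{\varepsilon_1^2\;\hat m\cdot(S_R^-)^{-1}\hat m},\qquad\hat m=\nu-y\,(\cot\delta_2\,\nu+d\times\nu).
$$

**Lemma 5.2.** *The following holds uniformly for all cores.*

*(a) For $\xi\in\mathbb R^4$ there are states which have axial values $\xi_1,\dots,\xi_4$ on $T$, have zero axial values at all other junctions, vanish from generation $R$ on, and satisfy*

$$
\sum_e\mathcal B_e\le(1+\tau)\,w_T\Big(\sum_{j\le3}f_j\xi_j\Big)^2+o(w_T)|\xi|^2 .
$$

*(b) Let $\mu\ge N^2$. There are numbers $F_i=f_i+o(1)$ and points $s_i$ of the neighbourhood such that $\ell_T(u)=\sum_{i:\,T\ni i}F_it_i(s_i)$ vanishes on rigid motions and*

$$
w_T\,\ell_T(u)^2\le(1+o(1))\big(\mathcal E^b+N^{-1/2}\mathcal E^s\big)(\text{neighbourhood of }T).
$$

*Up to an overall sign, the construction of $\ell_T$ commutes with isometries.*

**Proof.** Let $\tilde f\in\mathbb R^4$ satisfy $\sum\tilde f_je_j=0$ and $\tilde f_2=1/\sin\alpha$. By (4.4), $\tilde f_4\sin\alpha''\sin\delta_2=-\sin\delta_1$, and $\tilde f=(f,0)+o(1)$. The axial forces $\tilde f_je_j$ have the moment

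$$
m=\varepsilon_1\tilde f_2\,e_1\times e_2+\varepsilon_2\tilde f_4\,d\times e_4+O(h)=\varepsilon_1(\hat m+o(1)).
$$

(a) The vectors $e_1,e_3,e_4$ are uniformly independent. So a rigid motion with rotation $\omega$ and axial values $\xi$ exists exactly when $m\cdot\omega=\tilde f\cdot\xi$. Take $\omega$ parallel to $(S_R^+)^{-1}\hat m$, and use this motion on $T$. Its displacement on $T$ is $O(|\xi|+\varepsilon_2|\omega|)=o(|\xi|/\varepsilon_1)$.

On the arms use the states which realize $S_R^+$, corrected by $o(|\omega|)$ to restore the zero axial values. The geometry differs from the limit by $o(1)$ and $\mathcal K$ is compact. Hence the energy is $\omega\cdot S_R^+\omega+o(|\xi|^2/\varepsilon_1^2)$.

(b) On the limit tree the constraints $t_i=0$, $i\ne2$, are independent and imply $t_2=0$. Take the minimizer for $S_R^-$ with $\omega=(S_R^-)^{-1}\hat m$. Its Lagrange multipliers are axial loads $\hat F_i$, bounded on $\mathcal K$, which balance the couple $\hat m$ at the origin. Their bending moments have complementary energy $\hat m\cdot(S_R^-)^{-1}\hat m$.

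On the actual neighbourhood apply the axial loads $\tilde f_i+\varepsilon_1\hat F_i$, each at the junction of fibre $i$ closest to $q$. Their resultant and moment are $o(\varepsilon_1)$. Since $S_R^->0$, the least squares correction which restores exact equilibrium is $o(\varepsilon_1)$. This defines $F$.

The neighbourhood is a tree, so the loads determine the contact forces and couples. The forces are $O(1)$. On the arms the couples are $\varepsilon_1$ times those of the limit, up to $o(\varepsilon_1)$. On the links and the two edges of $T$, whose total length is $o(1)$, they are $O(\varepsilon_1)$. The principle of virtual work and the Cauchy–Schwarz inequality give

$$
\ell_T(u)^2\le\big((1+o(1))w_T^{-1}+CN^{1/2}/\mu\big)\big(\mathcal E^b+N^{-1/2}\mathcal E^s\big).
$$

Finally, $N^{1/2}/\mu=o(\varepsilon_1^2)$ by (4.5). ∎

**Lemma 5.3.** *(a) On their range of parameters, the cores have the following intensity per unit length of fibre, up to a relative error $o(1)$ in total variation with respect to $\Theta$:*

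$$
\frac6\pi\,\frac{\varepsilon_1}{\varepsilon_2}\,d\varepsilon_1\,d\varepsilon_2\,dy\ \mathbb P(d\Theta).\tag{5.2}
$$

*Their orientation is isotropic. Up to the same error and to end zones of bounded length, their positions on fibres $1,2,3$ are independent and uniform.*

*(b) If $|\chi_T|\le1$ depends only on the neighbourhood of $T$ and its fibres, then $\sum_{T\ni i}w_T\chi_T$ has variance $\lesssim N^{2-2\tau}L^2$ under $\mathbb E^i$.*

**Proof.** (a) There is half a junction $q$ per unit length of fibre. There are $4\cdot3$ choices for the directions towards $p_1$ and $p_2$, and $d\delta_1/\pi=(1+o(1))\,\varepsilon_1dy/(\pi\varepsilon_2)$. Apply (2.1) to each fibre of the configuration.

By Lemma 2.1(a), the fibres joined to two of its edges have measure $o(1)$. The probability that no further fibre is joined to an edge is therefore $\exp(-\text{total length}+o(1))$. This produces the exponential lengths.

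It remains to exclude unwanted junctions within the configuration. Fibres 2 and 3 are at distance $\gtrsim\varepsilon_1|\sin\delta_1|\gtrsim N^{-1+3\tau}\gg h$. The other unjoined pairs among the first four are at distance $\gtrsim\varepsilon_2$. For each later fibre, Lemma 2.1(a) excludes a set of parameters of measure $o(1)$.

(b) We use (P). The neighbourhoods are disjoint, so there are $O(1)$ cores $T\ni i$ per unit length of $i$.

A core created by adding $j$ has both $i$ and $j$ in its configuration, at an angle bounded below. Given $j$, there are thus $O(1)$ such cores. By the Mecke formula, created cores contribute $\lesssim\mathbb E^i\sum w_T^2$.

A core is destroyed only if $j$ is joined to one of the edges of its configuration. The fibres which do this for two cores at distance $D$ have measure $\lesssim(1+D)^{-2}$, because their directions lie in a cone of that solid angle. So destroyed cores also contribute $\lesssim\mathbb E^i\sum w_T^2$.

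Finally, $w_T\lesssim N^{1-2\tau}$, and $\mathbb E^i\sum_{T\ni i}w_T\lesssim NL^2$ by (a). ∎

The lengths in (4.5) have measure $\frac12(\frac12-3\tau)^2L^2$ with respect to $d\varepsilon_1d\varepsilon_2/(\varepsilon_1\varepsilon_2)$. By (5.2), the point masses $w_Tf_i^2$ on a given fibre $i$ therefore have mean density $(c'+o(1))L^2$, where

$$
c'=3\big(\tfrac12-3\tau\big)^2\,\mathbb E\Big[\mathbf 1_{\Theta\in\mathcal K,\ \tau\text{-generic}}\ \frac{|f|^2}\pi\int_{\tau\le|y|\le1/\tau}\frac{dy}{\hat m\cdot(S_R^-)^{-1}\hat m}\Big].\tag{5.3}
$$

The vectors $\nu$ and $\cot\delta_2\,\nu+d\times\nu$ span a parallelogram of area $1$ in $d^\perp$. Hence

$$
\frac1\pi\int_{\mathbb R}\frac{dy}{\hat m\cdot S^{-1}\hat m}=\det\big(S^{-1}|_{d^\perp}\big)^{-1/2}=\Big(\frac{\det S}{d\cdot Sd}\Big)^{1/2}.
$$

Thus $c'$ is finite and $c'\le c_*$. By Fatou's lemma, $c'\to c_*$ as $\tau\to0$ and $\mathbb P(\Theta\notin\mathcal K)\to0$.

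## 6 Lower and upper bounds

Call a cluster *heavy* if $K(W)>\Lambda$, and call its fibres *tied*. Group the tied fibres into components by declaring the fibres of each heavy cluster connected. Put $M_i=N$ for an untied fibre. For a tied fibre let $M_i$ be $N$ plus the diameter of its component.

**Lemma 6.1.** *For large $N$ the components are almost surely finite, and*

$$
\mathbb E^i\big[M_i^4\mathbf 1_{i\ \mathrm{tied}}\big]=o(N^4),\qquad\mathbb E^i\Big(\sum_{W\ni i}K(W)\wedge\Lambda\Big)^2\lesssim\Lambda^2 .
$$

**Proof.** Consider a shortest chain of heavy clusters leading away from $i$. Consecutive clusters share a fibre, and the others do not. We follow the chain and keep a set $H$ of at most six fibres, such that the next cluster $W$ meets the fibres used so far only in $H$. Initially $H=\{i\}$. There are three kinds of step, leading to a new set $H'$.

1. $W$ contains exactly one fibre of $H$. Put $H'=W\setminus H$. By (4.7) and Lemma 2.1(c), the sum of $\varpi(H')$ over such steps has mean $o(1)$.
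2. $W$ contains several fibres of $H$, but no junction of two of them. Put $H'=W\setminus H$. By Lemma 2.1(b), (c), the mean is $\lesssim N^{-0.1}\varpi(H)$.
3. $W$ contains a junction of two fibres of $H$. Let $W'$ be the following cluster, which is disjoint from $H$. Keep from $W$ only a shortest path of joined fibres from $H$ to a fibre $j$ of $W'$, and put $H'=W'\setminus\{j\}$. The path lies near a junction of $H$, so the mean number of paths is $O(1)$. Given the path, $W'$ is a step of the first kind from $\{j\}$. The mean is again $o(1)$.

Each step integrates over new fibres only. By the Mecke formula, the mean number of sequences of $l$ steps is at most $\epsilon_N^l$, with $\epsilon_N\to0$. Hence $i$ is tied with probability at most $\epsilon_N$, and $M_i>CNl$ with probability at most $\epsilon_N^l$. This proves finiteness and the first estimate.

In the second estimate, pairs of clusters sharing only $i$ contribute $\lesssim\Lambda^2$ by (4.7). By Lemma 2.1(b), (c), the other pairs contribute $\lesssim\Lambda\,\mathbb E^i\sum_{W\ni i}(K(W)\wedge\Lambda)\varpi(W)\lesssim\Lambda^2$. ∎

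For $k>0$ we introduce the shear-lag problem

$$
\Gamma(k)=\min_\varphi\frac1N\int_{-N/2}^{N/2}\mu(1+\varphi')^2+k\varphi^2=\mu\Big(1-\frac{\tanh\beta}\beta\Big),\qquad\beta=\frac N2\sqrt{\frac k\mu}.\tag{6.1}
$$

Its minimizer is $\varphi(s)=-N\sinh(2\beta s/N)/(2\beta\cosh\beta)$. For $\mu=\infty$ we have $\varphi=-s$ and $\Gamma=kN^2/12$.

**Proposition 6.2.** *Let $\eta>0$ and $0<c<c_*$. There is a finite $c'\in[c,c_*]$ such that the following two statements hold with $k=c'L^2$.*

- *(liminf inequality) If $\mu\asymp N^2L^2$, then $A(E)\ge(1-o(1))\,\lambda N\,\Gamma(k)\,\mathcal Q(E)$.*
- *(limsup inequality) If $N^2L^2\lesssim\mu\le\infty$, then $A(E)\le(1+\eta+o(1))\,\lambda N\,\Gamma(k)\,\mathcal Q(E)$.*

**Proof.** Let $\eta_1>0$ be small in terms of $\eta$, $c$ and the lower bound for $\mu/(N^2L^2)$. Choose $\tau<\eta_1$ by Proposition 4.1, applied with $\eta_1$. Then choose $R$ and $\mathcal K$ so that the number $c'$ in (5.3) is at least $c$, and so that

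$$
\sum_{P\text{ containing no core}}K(P)\wedge\Lambda\quad\text{has mean at most }3\eta_1L^2\text{ per unit length of fibre}.\tag{6.2}
$$

This is possible by (4.6) and (5.2). Indeed, a cluster is a witness of at most two pieces, and the critical triples which are not cores contribute $C_{\eta_1,\tau}(\mathbb P(\Theta\notin\mathcal K)+o(1))L^2$.

Put $E_i=e_i\cdot Ee_i$ and $\varphi_i=E_i\varphi$. For a core put $b_T=\sum_{j\le3}f_j\varphi_j(s_j)$, so that $|b_T|\lesssim N$. Means are taken per fibre unless stated otherwise. Note that $N\Gamma\asymp N^3L^2$. Since $\varphi$ is odd, the mixed terms in $b_T^2$ average out by Lemma 5.3(a). Therefore

$$
\text{mean of }\sum_Tw_Tb_T^2=k\,\mathcal Q(E)\int\varphi^2+o(N^3L^2).\tag{6.3}
$$

STEP 1 (limsup inequality). Let $x_{\mathcal C}$ and $x_P$ be the barycentres of a component $\mathcal C$ and of a piece $P$. Define

$$
t_i=e_i\cdot Ex_{\mathcal C}\quad\text{for }i\in\mathcal C,\qquad t_i(s)=e_i\cdot Ex_i+E_i\,(s+\varphi(s))\quad\text{for untied }i.
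$$

The mean stretching energy is at most $\mathcal Q(E)\int\mu(1+\varphi')^2$. For $\mu=\infty$ all $t_i$ are constant. On a piece $P$, the data $t_i-e_i\cdot Ex_P$ are $O(M_i)$ and $O(1)$-Lipschitz. We define background states as follows.

- If $P$ contains no core and $K(P)\le\Lambda$, we take the translation $Ex_P$ plus the states of (4.3) for these data.
- If $P$ contains no core and $K(P)>\Lambda$, all its fibres lie in one component $\mathcal C$. We take the translation $Ex_{\mathcal C}$.
- If $P$ contains a core, we take the translation $Ex_P$ on the core. At $p_1$ and $p_2$ we add translations of size $O(\varepsilon_1)$ and $O(\varepsilon_2)$, which account for the variation of $t_i$ along the two edges. A fourth junction gets a translation with the correct axial values.

An edge between junctions of the second kind costs nothing, since both ends have the same translation. Any other edge not counted in (4.3), apart from those of a core, has length at least $\rho_P$ for the pieces $P$ at its ends. We estimate it by (4.1) and charge it to an end which is not of the second kind. Thus the bending energy of the background is at most

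$$
C\sum_{P\text{ containing no core}}(K(P)\wedge\Lambda)\max_{i\text{ through }P}M_i^2+o(1)\sum_Tw_T\max_{i:\,T\ni i}M_i^2,
$$

with $C$ independent of $\eta_1,\tau,R,\mathcal K$. The terms with a tied fibre have mean $o(N^3L^2)$, by the Cauchy–Schwarz inequality and Lemmas 6.1 and 5.3(b). By (6.2), the rest has mean at most $(C\eta_1+o(1))N^3L^2$.

Now add, for each core, the states of Lemma 5.2(a) with the missing axial values. For untied fibres these values are $\varphi_j(s_j)+O(1)$. The neighbourhoods are disjoint and tied fibres are negligible as before. By (6.3), the added states have mean bending energy at most $(1+\tau)k\mathcal Q(E)\int\varphi^2+o(N^3L^2)$.

All axial conditions now hold, so we have a stationary field with energy (4.2). Its second moments are finite by the same estimates. The triangle inequality for $(\sum\mathcal B_e)^{1/2}$ proves the limsup inequality.

STEP 2 (a family of loads). Let $u=Ex+v$ be a competitor with mean energy $O(N^3L^2)$, and put $\xi_i=e_i\cdot v$. Apply Lemma 3.1 with $\vartheta=\tau/2$. Fill the holes of every connected set of bad cubes. Call the resulting cubes *dropped* and the others *kept*.

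By the Peierls argument, a given cube lies in a dropped component of diameter at least $lN$ with probability at most $\exp(-(l+1)N^{c_1})$, for some $c_1>0$. By (T), the cubes adjacent to such a component form a connected set of kept cubes. A quantity is called *negligible* if its mean decays faster than any power of $N$.

We use only the cores whose junction $q$ lies in a kept cube. A fibre belongs to $O(N)$ cores, so this changes the sums below negligibly. Put

$$
Z_i(s)=\sum_{T\ni i,\ s_i\le s}w_Tb_TF_i,\qquad r_i=Z_i(N/2).
$$

By Lemma 5.3 and the oddness of $\varphi$,

$$
\mathbb E^iZ_i(s)=\int_{-N/2}^sk\varphi_i+o(N^2L^2)=E_i\,\mu(1+\varphi'(s))+o(N^2L^2),
$$

and the variance is $O(N^{4-2\tau}L^2)$.

By Lemma 5.2(b), $(1+o(1))\mathcal E$ is at least $\sum_i\mu\int(E_i+\xi_i')^2+\sum_Tw_T\ell_T(u)^2$. Use the inequalities $\mu x^2\ge2Z_ix-Z_i^2/\mu$ and $\ell_T^2\ge2b_T\ell_T-b_T^2$, and integrate by parts on each fibre. In the sense of means we obtain

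$$
(1+o(1))\,\mathcal E\ge\sum_i\int\Big(2E_iZ_i-\frac{Z_i^2}\mu\Big)-\sum_Tw_Tb_T^2+2\sum_Tw_Tb_T\,\ell_T(Ex)+2\sum_ir_i\,\xi_i(N/2).
$$

Since $\int\mu(1+\varphi')=N\Gamma$, the first two sums together have mean $N\Gamma\mathcal Q(E)+o(N^3L^2)$. The third has mean $O(N^2L^2)$, because $\ell_T$ vanishes on translations. It remains to show that the last sum has mean $o(nN^3L^2)$ per cube.

STEP 3 (the residual forces). Write $\xi_i$ for $\xi_i(N/2)$. Let $r_i^z$ be the sum of $w_Tb_TF_i$ over all cores $T\ni i$ with $q\in Q_z$, and let $\bar r^z(i)=\mathbb E^ir_i^z$. Both vanish unless $x_i\in Q_z^+$, and $|\bar r^z|\lesssim N^2L^2$. For every rigid $g$ we have the exact identities

$$
\sum_ir_i^z\langle g,i\rangle=0,\qquad\int\bar r^z(i)\langle g,i\rangle\,\mathbf m(di)=0,\qquad\sum_z\bar r^z(i)=0.\tag{6.4}
$$

The first holds because $\ell_T$ vanishes on rigid motions, and the second is its expectation. For the third, reflect the network in the point $x_i$. This preserves its law, the fibre $i$ and the strain $E$, and it reverses the total load on $i$.

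For kept $z$, let $g_z$ be the rigid motion minimizing

$$
D_z^2=\frac1n\sum_{x_i\in Q_z^+}(\xi_i-\langle g_z,i\rangle)^2 .
$$

On these fibres $Ex$ differs from a translation by $O(N)$. Hence (3.1) gives $\mathbb E[D_z^2\mathbf 1_{z\text{ kept}}]\lesssim N^{2+2\vartheta}$. For adjacent kept cubes, Lemma 3.1 also gives $\|g_z-g_{z'}\|_z\lesssim D_z+D_{z'}$.

On a dropped component, define $g_z$ as the motion of the lexicographically first adjacent cube. If one of two adjacent cubes $z,z'$ is dropped, then $\|g_z-g_{z'}\|_z$ is bounded by a power of the diameter of the component times the sum of $D$ over its connected boundary. By stationarity and the Cauchy–Schwarz inequality, such terms are negligible. The family $(g_z)$ is stationary and integrable, since $v$ has finite second moments.

By the first identity in (6.4), we have to estimate the mean of

$$
\mathbf 1_{z\text{ kept}}\sum_ir_i^z\,(\xi_i-\langle g_z,i\rangle).
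$$

By Lemma 5.3(b), replacing $r_i^z$ by $\bar r^z(i)$ causes an error $O(nN^{3-\tau+\vartheta}L)$. For $x_i\in Q_{z'}$ we then split

$$
\xi_i-\langle g_z,i\rangle=(\xi_i-\langle g_{z'},i\rangle)+\langle g_{z'}-g_z,i\rangle .
$$

In the first part, stationarity allows us to sum over $z$ at fixed $z'$. By the third identity in (6.4), this sum vanishes unless $z'$ is dropped or adjacent to a dropped cube. So this part is negligible.

In the second part we replace the sum over $x_i\in Q_{z'}$ by the integral against $\mathbf m$. The rigid motions form a space of dimension six, so the error is $O(\sqrt n\,N^{3+\vartheta}L^2)$. This is $o(nN^3)$ because $n\gtrsim N^3$. After adding the negligible terms with $z$ dropped, we are left with

$$
\mathbb E\sum_{z'}\int_{x_i\in Q_{z'}}\bar r^z(i)\,\langle g_{z'}-g_z,i\rangle\,\mathbf m(di).
$$

The term with $g_z$ vanishes by the second identity in (6.4). The term with $g_{z'}$ vanishes by stationarity and the third identity. This proves the liminf inequality. ∎

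## 7 Minimization

We now replace (2.3) by an assumption which covers all regimes.

**Theorem 7.1.** *The constant $c_*$ in (5.1) is finite and positive. Let $N\to\infty$ and $\mu\to\infty$, the value $\mu=\infty$ being allowed. Suppose that, for a fixed $C_0$,*

$$
N^{-C_0}\le h\le C_0\max\Big\{\mu^{-1/2},\ \frac1{N\log N}\Big\}.\tag{7.1}
$$

*Then for every symmetric matrix $E$*

$$
A(E)=(1+o(1))\,\frac{\lambda N\mu}{15}\Big(1-\frac{\tanh\beta}\beta\Big)\big((\operatorname{tr}E)^2+2|E|^2\big),\qquad\beta=\frac{N\log N}2\sqrt{\frac{c_*}\mu}.
$$

*For $\mu=\infty$, the product $\mu(1-\tanh\beta/\beta)$ stands for $c_*N^2\log^2N/12$.*

**Proof.** STEP 1 (finiteness of $c_*$). Take $h$ as in (2.3). The limsup inequality gives $A\le C\lambda N^3L^2$ for $\mu=\infty$. Since $A$ increases with $\mu$, the same bound holds for all $\mu$. Apply the liminf inequality with $\mu=MN^2L^2$ and let $M\to\infty$. We obtain $c\,\mathcal Q(E)/12\le C$ for every $c<c_*$.

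STEP 2 (bounded $\beta$). By passing to subsequences we may assume $\beta\to\beta_0\in[0,\infty]$. If $\beta_0<\infty$, then (7.1) implies (2.3). The function $\Gamma(k)$ increases and $\Gamma(k)/k$ decreases. So Proposition 6.2 proves the theorem for $0<\beta_0<\infty$, and the upper bound for $\beta_0=0$.

For the lower bound when $\beta_0=0$, decrease $\mu$ until $\beta$ equals a fixed $\beta_1>0$. This decreases $A$, and it multiplies $\Gamma$ by a factor at least $3\beta_1^{-2}(1-\tanh\beta_1/\beta_1)$. Let $\beta_1\to0$.

STEP 3 ($\beta_0=\infty$). For the upper bound take $u=Ex$. Put $\omega=0$ on the links and $\omega=\chi\,e_i\times Ee_i$ on fibre $i$. Here $\chi$ is the minimum of $1$ and $\mu^{1/2}$ times the distance to the nearest junction on $i$. Where $\chi=1$ we have $\gamma=E_ie_i$. Hence

$$
A(E)\le\lambda N\mu\big(\mathcal Q(E)+O(\mu^{-1/2}+h)\big).
$$

For the lower bound, let $N'<N$ and delete all links longer than $hN'/N$. This decreases $A$. After a change of units we obtain the same model with parameters

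$$
N',\qquad h'=h(N'/N)^2,\qquad\mu'=\mu(N/N')^2,
$$

and the change of units does not affect the ratio $A/(\lambda N\mu)$. Choose $N'$ so that the new value of $\beta$ is a fixed $\beta_1$. Then $N'^2\log N'\asymp N\mu^{1/2}$, so $N'\to\infty$ and $N\lesssim N'^3$. Also $h'\lesssim\mu'^{-1/2}$. Thus the new parameters satisfy (7.1), with another constant. Step 2 gives

$$
\liminf\frac{A(E)}{\lambda N\mu}\ge\Big(1-\frac{\tanh\beta_1}{\beta_1}\Big)\mathcal Q(E).
$$

Let $\beta_1\to\infty$. ∎

**Remark 7.2.** For solid fibres which are joined where they touch, $h$, $\mu^{-1/2}$ and the volume fraction are all comparable to the diameter of a fibre in our units. The upper bound in (7.1) is then automatic, and $\mu\to\infty$ says that the volume fraction tends to zero. The lower bound in (7.1) says that the aspect ratio is at most a power of $N$.

## 8 Differential formulation of the model

The Euler–Lagrange equations of (6.1) give the mechanical meaning of the theorem. Let $t$ be the axial displacement of a fibre of direction $e$, relative to the affine displacement of its centre. Let $p$ be the axial contact force. With $k=c_*\log^2N$ we have

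$$
p=\mu t',\qquad p'=k\big(t-(e\cdot Ee)\,s\big),\qquad p(\pm N/2)=0.
$$

The first equation is the constitutive law, which becomes $t'=0$ for inextensible fibres. The second is the balance of forces. It says that the junctions act on the fibre as an elastic foundation which follows the macroscopic strain. The third says that the ends are free. The macroscopic stress is

$$
\Sigma=\lambda\int\!\!\int_{-N/2}^{N/2}p\;e\otimes e\,ds\,de=G\big((\operatorname{tr}E)\,\mathrm{Id}+2E\big),\qquad G=\frac{\lambda N\,\Gamma(k)}{15}.
$$

In particular, the Poisson ratio tends to $1/4$ in every regime. In the units of the introduction, inextensible fibres give

$$
G=(1+o(1))\,\frac{c_*}{180}\,\frac{\varrho\kappa\ell_f^2}{\ell_c^4}\log^2\frac{\ell_f}{\ell_c}.
$$

The transition from bending to stretching takes place when $\ell_f\log(\ell_f/\ell_c)$ is of order $\ell_c^2\sqrt{\mu/\kappa}$.

**Remark 8.1.** The theorem concerns the linear response of the rod network, as defined by (2.2). It does not treat finite strains, and it starts from the one-dimensional junction model rather than from three-dimensional elasticity. No rate of convergence is claimed. Pairs of close junctions enter our estimates at order $\log N$ against the main term $\log^2N$, so the convergence should be expected to be slow. For simulations of three-dimensional fibrous networks see, e.g., [10].
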